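\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}

\title{Stirring by a Brownian earthworm when the torus is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose several Brownian motions in a flat torus reflect from a unit ball and are all driven by the same noise. Burdzy, Chen, and Pal showed that in a large three-dimensional torus, the distance between two such particles does not tend to zero. They conjectured that the pair has a unique stationary distribution off the diagonal, and that this distribution becomes uniform as the torus grows. We prove both conjectures, in every dimension $d \geq 3$ and for any fixed number of particles, and we show that equilibrium is approached exponentially fast. We also construct, for every $d \geq 3$, a bounded smooth domain in $\R^d$ in which two such particles do not converge to each other.
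\end{abstract}

\section{Introduction and background}

Suppose a ball of radius one, the earthworm, performs Brownian motion in a flat torus containing some grains of sand. A grain rests until the ball touches it, and is then pushed along the normal to the ball. Seen from the center of the ball, the grains are reflected Brownian motions driven by a single Brownian motion. Such a family is called a synchronous coupling. Each grain on its own becomes uniformly distributed. The question is whether the earthworm mixes the grains or sweeps them into a clump.

In a convex domain, the distance between two synchronously coupled particles cannot increase. Cranston and Le Jan \cite{clj} showed that for a large class of convex planar domains it never reaches zero. Burdzy and Chen \cite{bc} showed that it tends to zero in polygonal domains and in lip domains. Burdzy, Chen, and Jones \cite{bcj} proved the same for smooth bounded planar domains with at most one hole, under a nondegeneracy condition on the curvature. They asked whether convergence can fail in a bounded planar domain, and whether it holds in the exterior of a disc.

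The earthworm was introduced by Burdzy, Chen, and Pal \cite{bcp}, whose work is the closest to ours. They proved that in dimension three, if the ball is small enough relative to the torus, then almost surely the distance between two particles does not tend to zero. This leaves open the possibility that the particles spend almost all of their time close together. They conjectured that the pair has exactly one stationary distribution which does not charge the diagonal, and that this distribution tends to the uniform distribution as the relative size of the ball tends to zero. Burdzy \cite{sand} later proved asymptotic independence in a related model, in which a Brownian point pushes two hard balls. In that model the centers of the two balls cannot approach each other.

To see where the difficulty lies, suppose two nearby particles touch the sphere. Their normal vectors diverge, so the logarithm of their distance grows at rate one per unit of local time. However, when they return to the sphere after an excursion, one particle arrives first, and the vector between them is projected onto the tangent plane. This shortens it, by an arbitrarily large factor if the vector is nearly normal. One must show that the first effect outweighs the second, with estimates that do not deteriorate as the torus grows.

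In this paper we prove both conjectures, for all $d \geq 3$ and any fixed number of particles. Our starting point is an idea used by Schweinsberg \cite{sch} to study bold play in gambling. He follows two gamblers who win and lose the same bets. The gap between their fortunes is not a supermartingale, but a suitable power of the gap becomes one after it is sampled at stopping times and multiplied by correction factors. We do the same with a negative power of the gap between two particles, with a correction factor that anticipates the next projection. Negative powers of the distance have also been used for stochastic flows of diffeomorphisms (see \cite{bs} and \cite{dkk}). Those results do not apply here, because the projections make our flow noninvertible. Our other tools are correctors, as in periodic homogenization \cite{blp}, and Harris' ergodic theorem \cite{hm}.

To state the results, let $\T_L = \R^d/(2\pi L\Z^d)$, where $L \geq 1$, and write $|x|$ for the distance from $x$ to $0$. Let $D = \{x \in \T_L: |x| > 1\}$, and let ${\bf n}$ be the unit normal on $\partial D$ pointing into $D$. Given a standard $d$-dimensional Brownian motion $B$ and a point $z = (z_1, \ldots, z_n) \in \overline{D}^n$, let
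\begin{equation}
X^j_t = z_j + B_t + \int_0^t {\bf n}(X^j_s) \, d\ell^j_s, \qquad 1 \leq j \leq n.
\label{sk}
\end{equation}
Here $X^j$ stays in $\overline{D}$, and the local time $\ell^j$ is a continuous nondecreasing process which starts at zero and increases only when $X^j \in \partial D$. Let $P_t$ be the transition kernel of the Markov process $(X^1, \ldots, X^n)$. Let $\X$ be the set of $z \in \overline{D}^n$ whose $n$ components are distinct.

\begin{Theo}
Suppose $d \geq 3$ and $n \geq 2$. There exists $L_0 = L_0(d,n)$ such that the following hold.
\begin{enumerate}
\item If $L \geq L_0$, then there is exactly one stationary distribution $Q_L$ with $Q_L(\X) = 1$.
\item If $L \geq L_0$, then there are $C, \gamma > 0$, depending on $d$, $n$, and $L$, such that for all $z \in \X$ and $t \geq 0$,
$$\|P_t(z, \cdot) - Q_L\|_{TV} \leq \frac{C e^{-\gamma t}}{\min_{i \neq j} |z_i - z_j|}.$$
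\item As $L \rightarrow \infty$, the image of $Q_L$ under $z \mapsto z/L$ converges weakly to the uniform distribution on $\T_1^n$.
\end{enumerate}
\label{mainth}
\end{Theo}

Thus, in equilibrium the grains are asymptotically independent, although a single Brownian motion moves all of them. The conjectures in \cite{bcp} are parts 1 and 3 with $d = 3$ and $n = 2$. We do not treat tori whose size is comparable to that of the ball.

The functions constructed in the proof also give two results for Euclidean domains. The second one answers Problem 2.6 of \cite{bcj}.

\begin{Theo}
Consider (\ref{sk}) with $n = 2$ in a domain $D \subset \R^d$. In each of the following cases, $\limsup_{t \rightarrow \infty} |X^1_t - X^2_t| > 0$ a.s. whenever $z_1 \neq z_2$.
\begin{enumerate}
\item $d \geq 3$, and $D$ is a suitable open ball from which finitely many disjoint closed balls in its interior have been removed.
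\item $d = 2$, and $D$ is the exterior of the unit disc.
\end{enumerate}
\label{secondth}
\end{Theo}

\section{Proof of Theorem \ref{mainth}}

We will deduce the theorem from the proposition below. For a function $f$ of several points, we write $\nabla f$ and $\Delta f$ for the gradient and the Laplacian at $v = 0$ of the function $v \mapsto f(z_1 + v, \ldots, z_n + v)$. When $z_j \in \partial D$, we write $\partial_j f$ for the derivative of $f$ as $z_j$ alone moves in the direction ${\bf n}(z_j)$. For a pair of points $(x,y)$ we write $\rho = |x - y|$. Define
$$\mu(x) = |x|^{-d-1} + L^{-d}, \qquad x \in \overline{D}.$$

\begin{Prop}
Suppose $d \geq 3$ and $n \geq 2$.
\begin{enumerate}
\item There are positive constants $p, c, C, \rho_1, L_1$, depending only on $d$, with the following property. For $L \geq L_1$ there is a smooth function $V \geq 0$ on $\{(x,y) \in \overline{D}^2: x \neq y\}$ such that $c\rho^{-p} - C \leq V \leq C/\rho$, $V \geq 1$ when $\rho \leq \rho_1$, and
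\begin{equation}
\partial_1 V \leq 0, \qquad \partial_2 V \leq 0, \qquad \Delta V \leq -c\mu(x) V + C \mu(x) 1_{\{\rho_1 \leq \rho \leq 1\}}.
\label{drift}
\end{equation}

\item Let $L \rightarrow \infty$ along a sequence, and for each $L$ let $Q$ be any stationary distribution with $Q(\X) = 1$. Then the image of $Q$ under $z \mapsto z/L$ converges weakly to the uniform distribution on $\T_1^n$.

\item There is a nonempty open set $U \subset \T_1^n$ such that the following holds for all large $L$. We have $LU \subset \X$, and there are a probability measure $\nu$ on $\X$ and numbers $\alpha_t > 0$ such that $P_t(z, \cdot) \geq \alpha_t \nu$ for all $z \in LU$ and $t > 0$.
\end{enumerate}
\label{mainprop}
\end{Prop}

Part 1 says that a corrected negative power of the gap is a supermartingale while the gap is small. This gives the existence of stationary distributions on $\X$. Part 2 shows that all of them are nearly uniform, so all of them charge $LU$. Uniqueness then comes from part 3.

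Subsection 2.1 collects some facts about the coupling. The three parts of the proposition are proved in subsections 2.2, 2.3, and 2.4, and the theorem is proved in subsection 2.5. Throughout, $\eta: [0, \infty) \rightarrow [0,1]$ is a fixed smooth function which equals $1$ on $[0, 1/2]$ and $0$ on $[1, \infty)$.

\subsection{The synchronous coupling}
\label{css}

We lift $D$ to a periodic domain in $\R^d$ whenever this is convenient. We will use the following remarks.

\begin{enumerate}
\item In all the domains considered in this paper, (\ref{sk}) has a unique solution when $B$ is replaced by any continuous path $w$ with $w_0 = 0$. On a bounded time interval, the solution depends continuously on $(z,w)$ in the uniform norm, and the local times are bounded when $(z,w)$ ranges over a compact set. See \cite{ls} and \cite{sai}. In particular, $P_t$ is a Feller kernel.

\item If $x \in \partial D$ and $x' \in \overline{D}$, then $(x - x') \cdot {\bf n}(x) \leq |x - x'|^2/2$. Suppose $X$ and $X'$ start from the same point and are driven by paths $w$ and $w'$ whose difference is Lipschitz. Then
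$$d|X - X'|^2 \leq 2|X - X'| \, |d(w - w')| + |X - X'|^2 (d\ell + d\ell').$$
By Gronwall's inequality,
\begin{equation}
|X_t - X'_t| \leq e^{(\ell_t + \ell'_t)/2} \int_0^t |d(w - w')|.
\label{lip}
\end{equation}

\item If $f$ is smooth, then It\^o's formula gives
\begin{equation}
df(X^1, \ldots, X^n) = \nabla f \cdot dB + \tfrac12 \Delta f \, dt + \sum_j \partial_j f \, d\ell^j.
\label{ito}
\end{equation}
Suppose $Q$ is stationary. It follows that if $f$ is smooth on $\overline{D}^n$, then
\begin{equation}
E_Q[\Delta f] = 0 \quad \mbox{whenever } \partial_j f = 0 \mbox{ for all } j.
\label{stat}
\end{equation}
Each $X^j$ is a reflected Brownian motion, whose only stationary distribution is uniform on $D$. Therefore the marginals of $Q$ are uniform, and $E_Q[\mu(X^j)] \leq CL^{-d}$.
\end{enumerate}

\subsection{Proof of part 1 of Proposition \ref{mainprop}}
\label{lyap}

In this subsection, $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. For $x \in \R^d$ and a unit vector $e$, let
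$$G(x,e) = \tfrac14 |x - e|^2 |x + e|^2 = |x \wedge e|^2 + \tfrac14 (|x|^2 - 1)^2,$$
where $|x \wedge y|^2 = |x|^2|y|^2 - (x \cdot y)^2$. When $|x| = 1$, the number $\sqrt{G}$ is the length of the projection of $e$ onto the tangent plane at $x$. We begin by extending the logarithm of this length to the exterior of the ball.

\begin{Lemma}
There is a smooth function $J$ on $\{|x| \geq 1\} \times \{|e| = 1\}$, even in $e$, such that $F = \frac12 \log G + (|x|^2 - 1)J$ has the following properties.
\begin{enumerate}
\item $\Delta_x F \geq 0$ for $x \neq \pm e$.
\item For some constant $F_\infty$, we have $|F - F_\infty| \leq C|x|^{1-d}$ and $|\nabla_x F| \leq C|x|^{-d}$ when $|x| \geq 2$.
\item When $|x| = 1$ and $x \cdot e = 0$, the function $J$ equals a constant $J_0 > -1$.
\end{enumerate}
\label{Flem}
\end{Lemma}

\begin{proof}
Let $0 < \sigma < 1$, and put $w = \sigma/(1 - \sigma)^2$, $b = (d-2)/2$, and $A = ((1 - \sigma)^{d-2} - w^{-b})/b$. Define
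$$\phi(\zeta) = -\int_\zeta^\infty (1 + wr)^{-b} \, \frac{dr}{r}$$
and
\begin{align*}
H(x,e) &= \phi(|x - e|^2) + \frac{(1 - \sigma)^{d-2}}{b\,|x - \sigma e|^{d-2}} \\
&\quad - \int_0^\sigma \bigg( \frac{|x|^2 - \tau^2}{|x - \tau e|^d} - |x|^{2-d} \bigg) (1 - \tau)^{d-2} \, \frac{d\tau}{\tau} - A|x|^{2-d}.
\end{align*}
The last three terms are smooth and harmonic in $x$ for $|x| > \sigma$, since the fraction in the integral is a Poisson kernel. The first term is subharmonic, because
$$r^{d-1} \frac{d}{dr} \phi(r^2) = 2 \bigg( \frac{r^2}{1 + wr^2} \bigg)^b$$
is increasing. Also, $\phi(\zeta) - \log \zeta$ is smooth on $[0, \infty)$. As $\zeta \rightarrow \infty$ we have $\phi(\zeta) = -(w\zeta)^{-b}/b + O(\zeta^{-b-1})$, and this expansion may be differentiated. By the choice of $A$, the terms of order $|x|^{2-d}$ in $H$ cancel. Thus $H = O(|x|^{1-d})$ and $\nabla_x H = O(|x|^{-d})$.

Suppose $|x| = 1$, and let $\zeta = |x - e|^2$. Then $|x - \tau e|^2 = (1 - \tau)^2 + \tau \zeta$, so $H$ is a function of $\zeta$. We differentiate in $\zeta$ and substitute $r = \tau/(1 - \tau)^2$ in the integral, which gives
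$$\frac{dH}{d\zeta} = \frac{(1 + w\zeta)^{-b}}{\zeta} - w(1 + w\zeta)^{-b-1} + \frac{d}{2} \int_0^w (1 + r\zeta)^{-d/2 - 1} \, dr = \frac{1}{\zeta}.$$
We can therefore choose $F_\infty$ so that
$$F(x,e) = \tfrac12 \big( H(x,e) + H(x,-e) \big) + F_\infty$$
equals $\frac12 \log G$ on the unit sphere. The function $F - \frac12 \log G$ is smooth and vanishes on the sphere, so it has the form $(|x|^2 - 1)J$ with $J$ smooth. This gives the first two properties, for any $\sigma$.

Now suppose $|x| = 1$ and $x \cdot e = 0$. By rotational invariance, $J$ has the same value $J_0$ at all such points, and the radial derivative of $F$ there is $1 + 2J_0$. Let $P(\tau) = (1 - \tau^2)(1 + \tau^2)^{-d/2}$. The expression in parentheses in the definition of $H$ is homogeneous of degree $2 - d$ in $(x, \tau)$, so its radial derivative is $-(d-2)(P - 1) - \tau P'$. The radial derivatives of the other three terms of $H$ tend to zero as $\sigma \uparrow 1$. Hence
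$$\lim_{\sigma \uparrow 1} \, (1 + 2J_0) = \int_0^1 \big( (d-2)(P - 1) + \tau P' \big) (1 - \tau)^{d-2} \, \frac{d\tau}{\tau} = -I_d,$$
where, after an integration by parts,
$$I_d = (d-2) \int_0^1 \frac{1 - P(\tau)}{\tau} \, (1 - \tau)^{d-3} \, d\tau.$$
Since $1 - P(\tau) < (1 + d/2)\tau^2$ on $(0,1)$, we have $I_d < (d+2)/(2d-2) \leq 1$ for $d \geq 4$. For $d = 3$, we write $P = (1 + \tau^2)^{-1/2} - 2\tau^2(1 + \tau^2)^{-3/2}$ and get
$$I_3 = \log \frac{1 + \sqrt{2}}{2} + 2 - \sqrt{2} \leq \frac{3 - \sqrt{2}}{2} < 1.$$
Thus $J_0 > -1$ if we fix $\sigma$ close enough to $1$.
\end{proof}

The number $1 - I_d$ is the balance between the two effects described in the introduction. For $d = 3$, the positivity of this balance also underlies \cite{bcp}.

We next evaluate $F$ at a rescaled midpoint of two particles. Suppose $|x|, |y| \geq 1$ and $0 < \rho \leq 1$. Let
\begin{equation}
e = \frac{x - y}{\rho}, \qquad m = \frac{x + y}{2}, \qquad a = \sqrt{1 - \rho^2/4}, \qquad \xi = \frac{m}{a},
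\label{coord}
\end{equation}
and let
$$u = \frac{|x|^2 + |y|^2}{2} - 1 = |m|^2 - a^2, \qquad R = |m \wedge e| = \frac{|x \wedge y|}{\rho}.$$
Then $u \geq \frac12 \big| |x|^2 - |y|^2 \big| = \rho |m \cdot e|$. It follows that $|\xi| \geq 1$ and
\begin{equation}
a^4 G(\xi, e) = a^2 R^2 + u^2/4 \geq \rho^2 |m|^2/4.
\label{Geq}
\end{equation}
In particular $G(\xi, e) \geq \rho^2/4$, so $F(\xi, e)$ is a smooth function of $(x,y)$.

\begin{Lemma}
There are $\delta, \rho_0 \in (0,1)$ and $c_0 > 0$ such that for $0 < \rho \leq \rho_0$ and $j = 1,2$,
$$\partial_j \big( \log \rho + (1 + \delta) F(\xi, e) \big) \geq c_0.$$
\label{bdlem}
\end{Lemma}

\begin{proof}
By symmetry, we may assume $j = 1$, so $|x| = 1$. A prime will denote the derivative as $x$ moves radially outward with $y$ fixed. Let $s = -m \cdot e$. Then $u = \rho s$ and $\rho' = x \cdot e = \rho/2 - s$. In particular, $0 \leq s \leq 1 + \rho/2$. Since $x \wedge y$ is linear in $x$, we have
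$$(\log \rho)' = \frac12 - \frac{s}{\rho}, \qquad (R^2)' = 2R^2 \Big( \frac12 + \frac{s}{\rho} \Big), \qquad u' = 1, \qquad a' = O(\rho).$$
We claim that
$$(u^2)' \geq 2u^2 \Big( \frac12 + \frac{s}{\rho} - 3s \Big).$$
It suffices to check that $s^2 + \rho s/2 - 3\rho s^2 \leq 1$. This is clear for $s \leq 1/2$. For $s \geq 1/2$, the left-hand side is at most $s^2(1 - 2\rho)$, which is at most $1$ because $s \leq 1 + \rho/2$. Now the equality in (\ref{Geq}) gives
$$\big( \tfrac12 \log G(\xi, e) \big)' \geq \frac12 + \frac{s}{\rho} - C(s + \rho).$$

The other term of $F(\xi, e)$ is $a^{-2} u J(\xi, e)$. We have $(a^{-2}u)' = 1 + O(\rho)$. Since $|\xi| = 1 + O(\rho)$ and $\xi \cdot e = O(s)$, we have $J(\xi, e) = J_0 + O(s + \rho)$. Since $|\xi'| \leq C$ and $|e'| \leq 1/\rho$, we have $u \, (J(\xi, e))' = O(s)$. Combining these estimates, we get for $0 < \delta < 1$,
$$\big( \log \rho + (1 + \delta) F(\xi, e) \big)' \geq 1 + J_0 + \delta \Big( \frac12 + J_0 \Big) + \frac{\delta s}{\rho} - C(s + \rho).$$
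Choose $\delta$ so that $2c_0 = 1 + J_0 + \delta(\frac12 + J_0)$ is positive. Then choose $\rho_0$ so that $C\rho_0 \leq \min\{\delta, c_0\}$.
\end{proof}

Lemma \ref{bdlem} gives a gain on the boundary. We now cut off $F$ at distance $L$ and spread part of this gain over the interior. For later use, we do this in the complement in $\R^d$ of the unit balls centered at an arbitrary set $\mathcal{O} \subset 2\pi L \Z^d$. Assume $L \geq 4$, and let
$$F_L(\xi, e) = (1 + \delta) \, \eta(|\xi|/L) \, (F(\xi, e) - F_\infty).$$
Fix a smooth nonincreasing function $\psi: [0, \infty) \rightarrow [0,1]$ with compact support such that $\psi' < 0$ on $[0, \pi\sqrt{d}]$. Define
$$g_L(r) = \int_r^\infty s^{1-d} (1 + 1/s) \psi(s/L) \, ds, \qquad g(x) = \sum_{o \in \mathcal{O}} g_L(|x - o|).$$
For $r \geq 1$, the Laplacian of the radial function $g_L$ is
$$r^{-d-1} \psi(r/L) - L^{-1} r^{1-d}(1 + 1/r) \psi'(r/L).$$
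This is at least $g_L'(r)^2/4$, because $2d - 2 \geq d + 1$. At each point, the number of nonzero terms in the sum defining $g$ is at most $C$. Therefore $g$ and $|\nabla g|$ are at most $C$, we have $|\nabla g|^2 \leq C \Delta g$, and
\begin{equation}
\Delta g(x) \geq c \, (|x - o|^{-d-1} + L^{-d}) \quad \mbox{if } o \in \mathcal{O} \mbox{ and } |x - o| \leq \pi \sqrt{d} \, L.
\label{geq}
\end{equation}
Let $\xi_o$ be defined as in (\ref{coord}) from the pair $(x - o, y - o)$, and let
\begin{equation}
\Psi(x,y) = \log \rho + \sum_{o \in \mathcal{O}} F_L(\xi_o, e) + \epsilon g(x).
\label{Psidef}
\end{equation}
The terms of this sum have disjoint supports.

\begin{Lemma}
There are $\epsilon > 0$, $p \in (0, 1/3)$, and $L_1$, depending only on $d$, such that if $L \geq L_1$ and $0 < \rho \leq \rho_0$, then
$$3 \log \rho - C \leq \Psi \leq \log \rho + C, \qquad \partial_j \Psi \geq \frac{c_0}{2}, \qquad \Delta \Psi - 2p|\nabla \Psi|^2 \geq \frac{\epsilon}{2} \Delta g(x).$$
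\label{Psilem}
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma \ref{Flem} and the bound $G(\xi, e) \geq \rho^2/4$. The second follows from Lemma \ref{bdlem} if we choose $\epsilon$ so that $\epsilon |\nabla g| \leq c_0/2$.

Near $\xi = \pm e$, the function $F$ is $\log |\xi \mp e|$ plus a smooth function. Since $\Delta_\xi \log|\xi| = (d-2) \big| \nabla_\xi \log |\xi| \big|^2$ and $d \geq 3$, we have $\Delta_\xi F_L \geq c|\nabla_\xi F_L|^2$ within a fixed distance of these two points. Elsewhere, Lemma \ref{Flem} gives $|\nabla_\xi F_L| \leq C|\xi|^{-d}$ and $\Delta_\xi F_L \geq -CL^{-d-1}$. Thus, for small $p$,
$$\Delta_\xi F_L - 4p|\nabla_\xi F_L|^2 \geq -C \big( p|\xi|^{-d-1} + L^{-d-1} \big) 1_{\{|\xi| \leq L\}}.$$
Translating $x$ and $y$ together by $v$ fixes $\rho$ and $e$, and translates $\xi_o$ by $v/a$. Also $|x - o| \leq |\xi_o| + 1/2$. Using (\ref{geq}) and $|\nabla g|^2 \leq C \Delta g$, we get
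$$\Delta \Psi - 2p|\nabla \Psi|^2 \geq \big( \epsilon - C(p + 1/L) \big) \Delta g(x).$$
It remains to take $p$ small and $L_1$ large.
\end{proof}

\noindent {\it Proof of part 1 of Proposition \ref{mainprop}.}
Take $\mathcal{O} = 2\pi L \Z^d$, so that $g$ and $\Psi$ are defined on the torus. Then $\Delta g \geq c\mu$ and $|\nabla g|^2 \leq C|x|^{2-2d} \leq C\mu$. For $0 < \rho \leq \rho_0$, let $W = e^{-p\Psi}$. By Lemma \ref{Psilem},
$$c\rho^{-p} \leq W \leq C\rho^{-3p}, \qquad \partial_j W \leq 0, \qquad \Delta W = -pW(\Delta \Psi - p|\nabla \Psi|^2) \leq -c\mu(x) W.$$
Choose $K \geq 1$ and then $\rho_1 < \rho_0/2$, both depending only on $d$, so that $W \leq K$ when $\rho_0/2 \leq \rho \leq \rho_0$ and $W > 3K$ when $\rho \leq \rho_1$. Let $\theta$ be a smooth convex function with $\theta(r) = 0$ for $r \leq K$ and $\theta(r) = r - 2K$ for $r \geq 3K$. Define $V = \theta(W)$ for $\rho \leq \rho_0$, and $V = 0$ otherwise. Then $V$ is smooth, has the required size, and satisfies $\partial_j V \leq 0$. Because $r\theta'(r) \geq \theta(r)$,
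$$\Delta V \leq -c\mu(x) V + \theta''(W) p^2 W^2 |\nabla \Psi|^2.$$
The last term vanishes unless $K \leq W \leq 3K$. In that case $\rho \geq \rho_1$, so $\xi$ is bounded away from $\pm e$ by (\ref{Geq}), and $|\nabla \Psi|^2 \leq C\mu(x)$. This proves (\ref{drift}). \qed

\bigskip
We record two consequences. Let $(X,Y)$ be two of the particles, started at $x \neq y$. By (\ref{drift}), there are $\lambda, K_L > 0$, depending on $L$, with $\frac12 \Delta V \leq -\lambda (V - K_L)$. By (\ref{ito}), the process $e^{\lambda t}(V(X_t, Y_t) - K_L)$, stopped when $\rho$ first falls to $1/k$, is a supermartingale. Let $k \rightarrow \infty$. Since $V \rightarrow \infty$ as $\rho \rightarrow 0$, the particles never meet, and Fatou's Lemma gives
\begin{equation}
E[V(X_t, Y_t)] \leq e^{-\lambda t} V(x,y) + K_L.
\label{EV}
\end{equation}

Now suppose $Q$ is stationary and $Q(\X) = 1$. By (\ref{EV}) and Jensen's inequality, $E_Q[\min\{V, k\}] \leq E_Q[\min\{e^{-\lambda t} V + K_L, k\}]$. Letting $t \rightarrow \infty$ and then $k \rightarrow \infty$ shows that $E_Q[V] < \infty$. Apply (\ref{ito}) and (\ref{drift}) to the stationary process on $[0,1]$, again using stopping and Fatou's Lemma. The two terms $E_Q[V]$ cancel, leaving $cE_Q[\mu(X)V] \leq CE_Q[\mu(X); \rho_1 \leq \rho \leq 1]$. Hence
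\begin{equation}
E_Q[\mu(X); \, \rho \leq \rho_1] \leq C E_Q[\mu(X); \, \rho_1 \leq \rho \leq 1],
\label{near}
\end{equation}
where $C$ does not depend on $L$.

\subsection{Proof of part 2 of Proposition \ref{mainprop}}

In this subsection $E$ means $E_Q$, and $L$ is large. Constants do not depend on $L$ or $Q$, but they may depend on the other parameters that we fix.

We first change coordinates to remove the local times. Let
$$\chi(x) = \eta(|x|/L) \, \frac{x}{(d-1)|x|^d}, \qquad \Phi(x) = x + \chi(x) \in \T_L.$$
The normal derivative of $\Phi$ vanishes on $\partial D$. Let $\chi'$ be the Jacobian matrix of $\chi$, which is symmetric. Since $x/|x|^d$ is harmonic,
$$|\chi| \leq \tfrac12 |x|^{1-d}, \qquad |\chi'| \leq C|x|^{-d}, \qquad |\Delta \chi| \leq CL^{-d-1}.$$
In particular, $|\chi'|^2 \leq C\mu$. For two of the particles $(X,Y)$, let
$$M = \Phi(X) - \Phi(Y), \qquad S = \chi'(X) - \chi'(Y).$$
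Then $|M|$ and $\rho$ differ by at most $1$, and $E[|S|^2] \leq CL^{-d}$. If $f$ is smooth on $\T_L$, with gradient $f'$ and Hessian $f''$, then $\partial_j [f(M)] = 0$ and
\begin{equation}
\nabla [f(M)] = S f'(M), \qquad \Delta [f(M)] = \mbox{tr}(S f''(M) S) + O(L^{-d-1} |f'(M)|).
\label{fM}
\end{equation}

The next two lemmas show that the earthworm rarely pushes two grains at once.

\begin{Lemma}
For each fixed $K$, we have $E[|S|^2; \, |M| \leq K] = O(L^{-d-1})$.
\label{Slem}
\end{Lemma}

\begin{proof}
Let $f(v) = \eta(|v|/L) \sqrt{1 + |v|^2}$. Then $|f'| \leq C$. The eigenvalues of $f''$ are at least $-C/L$ everywhere, and at least $(1 + K^2)^{-3/2}$ when $|v| \leq K$. By (\ref{stat}) and (\ref{fM}),
$$(1 + K^2)^{-3/2} E[|S|^2; \, |M| \leq K] \leq CL^{-1} E[|S|^2] + CL^{-d-1} \leq CL^{-d-1}. \qedhere$$
\end{proof}

\begin{Lemma}
For each fixed $K \geq 1$, we have $E[\mu(X); \, \rho \leq K] = O(L^{-d-1/2})$.
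\label{noclump}
\end{Lemma}

\begin{proof}
By (\ref{near}), it is enough to bound $E[\mu(X); \rho_1 \leq \rho \leq K]$. There is $\kappa > 0$, independent of $L$, such that $\rho_1 \leq \rho \leq K$ implies $|M| \geq 2\kappa$. Indeed, if $|X|$ exceeds a large constant, this follows from the decay of $\chi$. Otherwise it follows by compactness, because on a fixed bounded set $\Phi$ is injective and does not depend on $L$. Fix a smooth function $f$ with values in $[0,1]$ which equals $1$ on $\{2\kappa \leq |v| \leq K + 1\}$ and vanishes outside $\{\kappa \leq |v| \leq K + 2\}$.

Let $A = \{K + 4 \leq |x| \leq K + 5\}$. Define $\tilde{g}(x)$ to be $|x|^2 + 2|x|^{2-d}/(d-2)$ for $|x| \leq K + 4$, and to be $g(x)$ for $|x| \geq K + 5$, interpolating on $A$ with a fixed smooth cutoff. The normal derivative of $\tilde{g}$ vanishes on $\partial D$, and
$$|\tilde{g}| \leq C, \qquad |\nabla \tilde{g}|^2 \leq C\mu, \qquad \Delta \tilde{g} \geq c\mu - C1_A.$$
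Applying (\ref{stat}) to $\tilde{g}(X) f(M)$, we get
$$E[f(M) \Delta \tilde{g}(X)] = -2E[\nabla \tilde{g}(X) \cdot S f'(M)] - E\big[\tilde{g}(X) \Delta [f(M)]\big].$$
By Lemma \ref{Slem} and the Cauchy--Schwarz inequality, the first term on the right is $O(L^{-d-1/2})$. By Lemma \ref{Slem} and (\ref{fM}), the second is $O(L^{-d-1})$. Therefore,
\begin{equation}
E[\mu(X) f(M)] \leq C \, Q(X \in A, \ \kappa \leq |M| \leq K + 2) + O(L^{-d-1/2}).
\label{shell}
\end{equation}
The pairs $(X,Y)$ in the event on the right form a compact set which does not depend on $L$. On this set $Y \neq X$, and $Y \neq -X$ because $\rho \leq K + 3$. For $|x| \leq L/2$, the matrix
$$\chi'(x) = \frac{I - d \, xx^T/|x|^2}{(d-1)|x|^d}$$
determines $x$ up to sign. Hence $|S| \geq c$ on this set. By Lemma \ref{Slem}, the probability in (\ref{shell}) is $O(L^{-d-1})$.
\end{proof}

If $\rho > 2K$, then $|X| > K$ or $|Y| > K$. Also, $E[|\chi'(X)|^2; |X| > K] \leq CK^{-d}L^{-d}$, with $C$ independent of $K$. Lemma \ref{noclump} and the Cauchy--Schwarz inequality therefore give
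$$\limsup_{L \rightarrow \infty} L^d E\big[|\chi'(X)| \, |\chi'(Y)|\big] \leq CK^{-d/2}.$$
Since $K$ is arbitrary,
\begin{equation}
E\big[|\chi'(X^i)| \, |\chi'(X^j)|\big] = o(L^{-d}) \quad \mbox{for } i \neq j.
\label{cross}
\end{equation}

\bigskip
\noindent {\it Proof of part 2 of Proposition \ref{mainprop}.}
Fix $k_1, \ldots, k_n \in \Z^d$, not all zero, and let
$$f = \exp \Big( \frac{i}{L} \sum_j k_j \cdot \Phi(X^j) \Big).$$
Because $\chi$ is bounded, $E[f]$ differs by $O(1/L)$ from a Fourier coefficient of the rescaled measure. It therefore suffices to show that $E[f] \rightarrow 0$. Let $k = \sum_j k_j$. We have $\partial_j f = 0$ and
\begin{equation}
-L^2 \Delta f = f \bigg( \Big| k + \sum_j \chi'(X^j) k_j \Big|^2 - iL \sum_j k_j \cdot \Delta \chi(X^j) \bigg).
\label{four}
\end{equation}
If $k \neq 0$, then (\ref{stat}) gives $|k|^2 E[f] = O(L^{-d/2})$, and we are done.

Suppose $k = 0$. Let $b_j = |\chi' k_j|^2 - iL k_j \cdot \Delta \chi$, so that $|b_j| \leq C\mu$. By (\ref{stat}), (\ref{cross}), and (\ref{four}),
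\begin{equation}
\sum_j E[f \, b_j(X^j)] = o(L^{-d}).
\label{bsum}
\end{equation}
We will replace $b_j$ by its average $\beta_j$ over $D$. Let $h$ be the smooth function on $\overline{D}$ with mean zero and vanishing normal derivative such that $\Delta h = b_j - \beta_j$. The Sobolev--Poincar\'e inequality $\|h\|_{2d/(d-2)} \leq C\|\nabla h\|_2$ holds on $D$, for Lebesgue measure, with $C$ independent of $L$. To see this, extend $h$ into the unit ball so that the $L^2$ norm of its gradient there is controlled by that on $\{1 < |x| < 2\}$, and use the scale-invariant inequality on $\T_L$. Since $\|\mu\|_{2d/(d+2)} \leq C$, integration by parts and H\"older's inequality give
$$\|\nabla h\|_2^2 \leq \|h\|_{2d/(d-2)} \|b_j\|_{2d/(d+2)} \leq C\|\nabla h\|_2.$$
Thus $\|\nabla h\|_2 \leq C$ and $\|h\|_2 \leq CL$, which means
$$E[|\nabla h(X^j)|^2] \leq CL^{-d}, \qquad E[|h(X^j)|^2] \leq CL^{2-d}.$$
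Because $k = 0$, both $|\nabla f|^2$ and $|\Delta f|$ are at most $CL^{-2} \sum_l \mu(X^l)$. Since $\mu \leq 2$, it follows that $E[|\nabla f|^2] \leq CL^{-d-2}$ and $E[|\Delta f|^2] \leq CL^{-d-4}$. Applying (\ref{stat}) to $h(X^j) f$, we get
$$\big| E[f \, (b_j(X^j) - \beta_j)] \big| \leq 2E\big[|\nabla h(X^j)| \, |\nabla f|\big] + E\big[|h(X^j)| \, |\Delta f|\big] \leq CL^{-d-1}.$$
Together with (\ref{bsum}), this gives $(\sum_j \beta_j) E[f] = o(L^{-d})$. The real part of $\beta_j$ is the average of $|\chi' k_j|^2$, which is at least $c|k_j|^2 L^{-d}$. Hence $E[f] \rightarrow 0$. \qed

\subsection{Proof of part 3 of Proposition \ref{mainprop}}

Choose $a_1, \ldots, a_n \in \T_1$ and $r_0 \in (0, 1/10)$ so that the closed balls of radius $20r_0$ around $0, a_1, \ldots, a_n$ are disjoint. Let $U$ be the product of the open balls of radius $r_0$ around $a_1, \ldots, a_n$. Let $r = r_0 L$, and assume $r \geq 3$. Then $LU \subset \X$. Let $e_1$ be the first coordinate vector. Let $\Gamma$ be the product of the closed balls of radius $2r$ around the points $La_j + 10re_1$, and let $\Gamma'$ be the product of the concentric closed balls of radius $r$. Fix $t > 0$. Constants in this subsection may depend on $L$ and $t$.

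Given $z \in \overline{LU}$ and $y \in \Gamma$, we first find a driving path $w^{z,y}$ on $[0,t]$ which takes $z$ to $y$. We describe it in the frame in which the ball has center $-w^{z,y}$ and the grains rest unless they are pushed. Let $v_j = (y_j - z_j)/|y_j - z_j|$, and note that $v_j \cdot e_1 \geq 7/13 > 1/2$. For $j = 1, \ldots, n$ in turn, the center of the ball makes the following trip. It goes from $0$ to $La_j - 3re_1$ along a fixed polygonal path which stays at distance greater than $1$ from all possible positions of the $z_i$ and $y_i$. It then goes straight to $z_j - 2v_j$, then straight to $y_j - v_j$, and finally it retraces its steps to $0$.

On the segment from $La_j - 3re_1$ to $z_j - 2v_j$, the first coordinate of the center is smaller than those of $z_j$ and $y_j$ by more than $1$. The only contact during the trip is therefore a head-on push, which moves grain $j$ from $z_j$ to $y_j$. We allot the same time to every segment. Then $w^{z,y}$ is piecewise linear with fixed break times, and its vertices are Lipschitz functions of $(z,y)$.

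For a continuous path $\omega$ with $\omega_0 = 0$, let $T_{z,\omega}(y)$ be the configuration at time $t$ obtained by starting from $z$ and using the driving path $w^{z,y} + \omega$. Then $T_{z,0}(y) = y$. By remark 1 in subsection \ref{css}, if $\omega$ is uniformly small enough, then $|T_{z,\omega}(y) - y| \leq r$ for all $z \in \overline{LU}$ and $y \in \Gamma$. Fix a compact set $\mathcal{K}$ of such paths which has positive Wiener measure.

Let $\omega \in \mathcal{K}$. For $y' \in \Gamma'$, the continuous map $y \mapsto y' + y - T_{z,\omega}(y)$ sends $\Gamma$ into itself, so it has a fixed point by Brouwer's theorem. Thus $T_{z,\omega}(\Gamma) \supset \Gamma'$. By remark 1 and (\ref{lip}), the maps $T_{z,\omega}$ are Lipschitz, uniformly in $z$ and $\omega$. It follows that for every Borel set $A$,
$$\mbox{Leb}\{y \in \Gamma: T_{z,\omega}(y) \in A\} \geq c \, \mbox{Leb}(A \cap \Gamma').$$
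The Cameron--Martin density for the shift by $w^{z,y}$ involves only finitely many increments of $B$, so it is bounded below on $\{B \in \mathcal{K}\}$, uniformly in $z$ and $y$. Therefore, for every $y \in \Gamma$,
$$P_t(z, A) \geq c \, P(B \in \mathcal{K}, \ T_{z,B}(y) \in A).$$
Integrating over $y \in \Gamma$ gives $P_t(z, A) \geq c \, \mbox{Leb}(A \cap \Gamma')$. This proves part 3, with $\nu$ the uniform distribution on $\Gamma'$. \qed

\subsection{Obtaining Theorem \ref{mainth} from Proposition \ref{mainprop}}

We use Harris' theorem in the following form (see \cite{hm}). Suppose a Markov kernel $P$ and a function $\mathcal{V} \geq 0$ satisfy $P\mathcal{V} \leq \mathcal{V}/2 + K$ for some $K > 0$. Suppose also that there are $\alpha > 0$ and a probability measure $\nu$ such that $P(z, \cdot) \geq \alpha\nu$ whenever $\mathcal{V}(z) \leq 5K$. Then $P$ has a unique invariant probability measure $Q$, and $\|P^k(z, \cdot) - Q\|_{TV} \leq Cq^k(1 + \mathcal{V}(z))$ for some $C$ and some $q < 1$.

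Let $\mathcal{V}(z) = \sum_{i<j} V(z_i, z_j)$. The sublevel sets of $\mathcal{V}$ are compact subsets of $\X$. We have seen that the process never leaves $\X$, and by (\ref{EV}) there is $K$ such that
\begin{equation}
P_t \mathcal{V} \leq e^{-\lambda t} \mathcal{V} + K \quad \mbox{for all } t \geq 0.
\label{PV}
\end{equation}
For $z \in \X$, the measures $t^{-1} \int_0^t P_s(z, \cdot) \, ds$ are therefore tight on $\X$. By the Feller property, their limit points as $t \rightarrow \infty$ are stationary distributions on $\X$.

By part 2 of Proposition \ref{mainprop}, there is $L_0$ such that for $L \geq L_0$, every stationary distribution on $\X$ charges $LU$. Otherwise, a sequence of exceptions would contradict that statement. Increase $L_0$ so that parts 1 and 3 apply, and fix $L \geq L_0$. Since $LU$ is open, it follows that for each $z \in \X$ there is $s$ such that $P_s(z, LU) > 0$. The function $P_s(\cdot, LU)$ is lower semicontinuous. By compactness, there are times $s_1, \ldots, s_k$ and $c > 0$ such that $\max_i P_{s_i}(z, LU) \geq c$ whenever $\mathcal{V}(z) \leq 5K$.

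Choose $T > \max_i s_i$ with $e^{-\lambda T} \leq 1/2$. By part 3 of Proposition \ref{mainprop} and the Markov property,
$$P_T(z, \cdot) \geq c \, \big( \min_i \alpha_{T - s_i} \big) \, \nu \quad \mbox{whenever } \mathcal{V}(z) \leq 5K.$$
In view of (\ref{PV}), Harris' theorem applies to $P_T$ on $\X$. Every stationary distribution is invariant for $P_T$, so part 1 of the theorem follows. Part 2 follows because $1 + \mathcal{V}(z) \leq C/\min_{i \neq j}|z_i - z_j|$ and the total variation distance to $Q_L$ is nonincreasing in time. Part 3 is now a special case of part 2 of Proposition \ref{mainprop}. \qed

\section{Proof of Theorem \ref{secondth}}

\subsection{Proof of part 1 of Theorem \ref{secondth}}

We will place so many small balls inside a large ball that their effect outweighs that of the outer boundary.

We first treat the outer boundary on the unit scale. Let $x \neq y$ lie in the closed unit ball, with $\rho$ small, and use the notation (\ref{coord}). Now $|\xi| \leq 1$ and $-u \geq \rho|m \cdot e|$, so (\ref{Geq}) still holds. Suppose $|x| = 1$, and let a prime denote the derivative as $x$ moves radially inward. With $s = m \cdot e \in [0,1]$, we have $|u| = \rho s$ and
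$$(\log \rho)' = -\frac{s}{\rho} - \frac12, \qquad (R^2)' = 2R^2 \Big( \frac{s}{\rho} - \frac12 \Big), \qquad (u^2)' = 2|u| \geq 2u^2 \frac{s}{\rho}.$$
Therefore $(\log \rho + \frac12 \log G(\xi, e))' \geq -C$.

Let $\zeta$ be a smooth function which equals $0$ on $[0, 3/4]$ and $1$ on $[7/8, 1]$. Let $h$ be a smooth function on the closed unit ball which equals $|x|^{1-d}$ for $|x| \geq 1/4$. Its inward normal derivative is $d - 1$, and $\Delta h \geq d - 1$ for $|x| \geq 1/4$. Define
$$\Xi_0 = \tfrac12 \zeta(|\xi|) \log G(\xi, e), \qquad \Xi(x,y) = \Xi_0 + A(h(x) + h(y)).$$
As in the proof of Lemma \ref{Psilem}, we have $\Delta \Xi_0 - 4p|\nabla \Xi_0|^2 \geq -C$ for small $p$. Choose $A$ large, and then decrease $p$ if necessary, which does not affect Lemma \ref{Psilem}. For small $\rho$, we get $\partial_j(\log \rho + \Xi) \geq 0$ on the unit sphere, and
\begin{equation}
\Delta \Xi - 2p|\nabla \Xi|^2 \geq 1 - C1_{\{|x| \leq 1/3\}}.
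\label{outer}
\end{equation}

Fix $L = L_1$, and let $N$ be large. Let $\mathcal{O} = \{o \in 2\pi L\Z^d: |o| \leq N/2\}$. Let $D$ be the open ball of radius $N$ around $0$, with the closed unit balls centered at the points of $\mathcal{O}$ removed. With $\Psi$ as in (\ref{Psidef}), let
$$\Psi^*(x,y) = \Psi(x,y) + \Xi(x/N, y/N), \qquad 0 < \rho \leq \rho_0.$$
Near the outer sphere $\Psi = \log \rho$, so $\partial_j \Psi^* \geq 0$ there. Near the small spheres the term $\Xi_0$ vanishes, so $\partial_j \Psi^* \geq c_0/2 - C/N \geq 0$ there. By Lemma \ref{Psilem} and (\ref{outer}),
$$\Delta \Psi^* - p|\nabla \Psi^*|^2 \geq \frac{\epsilon}{2} \Delta g(x) + N^{-2} \big( 1 - C1_{\{|x| \leq N/3\}} \big).$$
We have $\Delta g \geq 0$ everywhere, and $\Delta g \geq cL^{-d}$ for $|x| \leq N/3$ by (\ref{geq}). We can therefore fix $N$ so that the right-hand side is at least $N^{-2}$.

Thus $W = e^{-p\Psi^*}$ satisfies $W \geq c\rho^{-p}$, $\partial_j W \leq 0$, and $\Delta W \leq -pN^{-2} W$. Truncating $W$ as in subsection \ref{lyap} gives a smooth $V \geq 0$ which tends to infinity on the diagonal and satisfies $\partial_j V \leq 0$ and $\Delta V \leq -cV + C$. The proof of (\ref{EV}) shows that $E[V(X^1_t, X^2_t)]$ is bounded in $t$. By Fatou's Lemma, $\liminf_{t \rightarrow \infty} V(X^1_t, X^2_t) < \infty$ a.s., which is the desired conclusion. \qed

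\subsection{Proof of part 2 of Theorem \ref{secondth}}

Identify $\R^2$ with the complex plane, and write $(X,Y)$ for $(X^1, X^2)$. Without the cutoff, the change of coordinates of subsection 2.3 becomes $\Phi(x) = x + 1/\bar{x}$. This map is harmonic and injective on $\{|x| \geq 1\}$, and its normal derivative vanishes on the unit circle. By (\ref{ito}), the process $M = \Phi(X) - \Phi(Y)$ satisfies
$$d\overline{M} = (Y^{-2} - X^{-2}) \, dB.$$
Thus $\overline{M}$ is a conformal local martingale, and hence a time change of a planar Brownian motion started from $\overline{M}_0 \neq 0$. Almost surely, that Brownian motion neither hits zero nor converges to zero. Therefore, whether the total time of the time change is finite or infinite, $M_t$ does not tend to zero. Since $|M| \leq 2|X - Y|$, the result follows. \qed

\end{document}
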